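\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Hermitian manifolds with non-positive curvature]
{A short proof of Lee's theorem on Hermitian manifolds with non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.-C. Lee proved that the Hermitian curvature flow $\p_tg=-S$, started from a compact Hermitian manifold with Griffiths non-positive Chern curvature, has non-positive first Ricci curvature for a short time. We give a short proof based on one linear curvature inequality and two scalar heat equations. The same computation shows that the canonical bundle is ample when the initial first Ricci curvature is negative somewhere.
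\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact connected Hermitian manifold. Negative curvature of $g$ is expected to make the canonical bundle $K_M$ ample. For K\"ahler metrics with negative holomorphic sectional curvature this is a theorem of Wu--Yau \cite{WY} and Tosatti--Yang \cite{TY}, extended to quasi-negative curvature in \cite{DT,WY2}. The Hermitian version is conjectured in \cite{YZ}. Recent preprints treat it when the manifold admits some K\"ahler metric \cite{Wan} and when the curvature is strictly negative \cite{QT}.

When the bisectional curvature has a sign, the problem can be approached by deforming the metric. B\"ohm and Wilking \cite{BW} showed that the Ricci flow of a compact manifold with non-negative sectional curvature has non-negative Ricci curvature for a short time. Liu \cite{Liu} adapted their argument to K\"ahler metrics with non-positive bisectional curvature. Using Ustinovskiy's treatment of the torsion \cite{U}, Lee \cite{Lee} carried it over to one of the Hermitian curvature flows of Streets and Tian \cite{ST}. The purpose of this note is to give a simpler proof of Lee's two main results.

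\begin{thm}[Lee]\label{main}
Let $(M,g_0)$ be a compact Hermitian manifold whose Chern curvature is Griffiths non-positive. Let $g(t)$, $t\in[0,T_0]$, be a smooth solution of
\begin{equation}\label{flow}
\p_tg=-S(g),\qquad g(0)=g_0,
\end{equation}
where $S$ denotes the second Ricci curvature of the Chern connection. Then for some $\tau>0$ the first Ricci curvature satisfies $\Ric(g(t))\le0$ for all $t\in[0,\tau]$.
\end{thm}

\begin{cor}[Lee]\label{ample}
If moreover $\Ric(g_0)$ is negative definite at one point, then $K_M$ is ample, and $M$ carries a K\"ahler metric $g$ with $\Ric(g)=-g$.
\end{cor}

The proof in \cite{Lee}, like its non-compact extension in \cite{Lee2}, follows \cite{BW,Liu} in propagating the coupled inequalities
\begin{equation}\label{quadratic}
\Ric\le0,\qquad |R_{u\bar vx\bar x}|^2\le(1+Ct)R_{u\bar u}R_{v\bar v}\quad(|x|=1).
\end{equation}
It starts from the evolution equation of the full curvature tensor, with its torsion terms. Each inequality needs its own maximum principle argument, and the corollary needs a third. We propagate instead the single \emph{linear} inequality
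\begin{equation}\label{linear}
R_{u\bar ux\bar x}+a(t)R_{u\bar u}|x|^2\le0,\qquad a(t)=a_0+Kt\ge 0,
\end{equation}
whose trace in $x$ is $(1+na)\Ric\le0$. Its two terms come from the complex Hessians of $|X|^2$, for $X$ a holomorphic vector field, and of $\log\det g$. Both functions satisfy scalar heat equations along the flow, and we simply differentiate these twice in one direction. The evolution equation of the full curvature tensor, the Bianchi identities and the doubling-time estimate are not needed. One computation, Lemma \ref{touch}, gives both results, and \eqref{quadratic} follows as a by-product.

Several ingredients are borrowed. Letting a pinching constant grow linearly in time is the idea of \cite{BW}, and estimates like those of Lemma \ref{algebra} are used in \cite{Liu,Lee}. A linear inequality of the form \eqref{linear} appears in \cite[Remark 4.1]{Lee}, but only as an initial condition under which a version of \eqref{quadratic} can be propagated. The tensor in \eqref{linear} is formally the curvature of $T^{1,0}M\otimes K_M^{-a}$; see \cite{D} for such twists. Lemma \ref{adapted}(i) is a coordinate form of the torsion-twisted extension of vectors in \cite{U,Lee}. Working with a scalar inequality for an extreme value of the curvature is in the spirit of \cite{BCW}.

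Section 2 fixes notation for the Chern connection, and Section 3 derives the evolution equations. Theorem \ref{main} is proved in Section 4 and Corollary \ref{ample} in Section 5.

\section{The Chern connection}

In holomorphic coordinates, the Chern connection, its torsion and its curvature are
\[
\Gamma_{ij}^k=g^{k\bar l}\p_ig_{j\bar l},\qquad
T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k,\qquad
R_{i\bar jk\bar l}=-g_{m\bar l}\,\p_{\bar j}\Gamma_{ik}^m .
\]
The only symmetry we use is $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$. The first and second Ricci curvatures are
\[
R_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}=-\p_i\p_{\bar j}\log\det g,\qquad
S_{k\bar l}=g^{i\bar j}R_{i\bar jk\bar l}.
\]
All vectors are of type $(1,0)$. We write $\langle x,y\rangle=g_{k\bar l}x^k\overline{y^l}$ and $R_{u\bar vx\bar y}=R(u,\bar v,x,\bar y)$. For a function $w$ we write $w_{i\bar j}=\p_i\p_{\bar j}w$.

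\begin{defn}
The Chern curvature is Griffiths non-positive if $R_{u\bar ux\bar x}\le0$ for all vectors $u,x$ at every point.
\end{defn}

If $X$ is a local holomorphic vector field, then $\p_i|X|^2=\langle\nabla_iX,X\rangle$ and $g_{m\bar l}\,\p_{\bar j}(\nabla_iX^m)=-R_{i\bar jX\bar l}$. Hence
\begin{equation}\label{hess}
(|X|^2)_{i\bar j}=\langle\nabla_iX,\nabla_jX\rangle-R_{i\bar jX\bar X}.
\end{equation}

Torsion prevents us from making all first derivatives of $g$ vanish at a point, but there is no obstruction in a single direction.

\begin{lma}\label{adapted}
Let $u,x$ be unit vectors at $p\in M$.
\begin{enumerate}
\item[(i)] There are holomorphic coordinates centered at $p$ such that, at $p$,
\[
\p_1=u,\qquad g_{k\bar l}=\delta_{kl},\qquad \p_1g_{k\bar l}=\p_{\bar1}g_{k\bar l}=0\quad\text{for all }k,l.
\]
\item[(ii)] There is a holomorphic vector field $X$ near $p$ with $X(p)=x$ such that the functions $\nabla_rX^k$ and $\p_i(\nabla_rX^k)$ all vanish at $p$.
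\end{enumerate}
\end{lma}

\begin{proof}
(i) Start with coordinates $w$ centered at $p$ that satisfy the first two conditions. Choose constants $c_{ij}^k=c_{ji}^k$ with $c_{1j}^k=\Gamma_{1j}^k(p)$. The substitution $w^k=z^k-\frac12c_{ij}^kz^iz^j$ subtracts $c_{ij}^k$ from $\Gamma_{ij}^k(p)$. In the coordinates $z$ we therefore have $\Gamma_{1j}^k(p)=0$, that is, $\p_1g_{j\bar k}(p)=0$. Conjugation gives the last condition.

(ii) We have $\nabla_rX^k=g^{k\bar l}\p_r(g_{j\bar l}X^j)$. Take the $X^j$ to be quadratic polynomials in $z$ with $X(p)=x$. The equations $\p_r(g_{j\bar l}X^j)=0$ and $\p_i\p_r(g_{j\bar l}X^j)=0$ at $p$ can be solved in turn for the linear and the quadratic coefficients.
\end{proof}

\section{Evolution equations along the flow}

Let $g(t)$ solve \eqref{flow}. Put $\Delta=g^{r\bar s}\p_r\p_{\bar s}$ and $\Box=\p_t-\Delta$. These operators will act only on functions. In particular, $\Box R_{1\bar1}$ means $\Box$ applied to the coordinate component $R_{1\bar1}$.

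\begin{lma}\label{heat}
For holomorphic coordinates and a local holomorphic vector field $X$, both independent of time,
\[
\Box\log\det g=0,\qquad \Box|X|^2=-|\nabla X|^2,
\]
where $|\nabla X|^2=g^{r\bar s}\langle\nabla_rX,\nabla_sX\rangle$.
\end{lma}

\begin{proof}
First, $\p_t\log\det g=-g^{k\bar l}S_{k\bar l}=-g^{i\bar j}R_{i\bar j}=\Delta\log\det g$. Next, $\p_t|X|^2=-S_{X\bar X}$, while $\Delta|X|^2=|\nabla X|^2-S_{X\bar X}$ by \eqref{hess}.
\end{proof}

\begin{lma}\label{second}
Choose coordinates and $X$ by Lemma \ref{adapted} for the metric $g(t_0)$, and keep them fixed in time. Then at $(p,t_0)$,
\begin{align*}
\Box R_{1\bar1}&=\sum_{r,s}R_{1\bar1s\bar r}R_{r\bar s},\\
\Box\big[(|X|^2)_{1\bar1}\big]&=-\sum_{r,s}\big(R_{1\bar1s\bar r}R_{r\bar sx\bar x}+|R_{r\bar1x\bar s}|^2\big).
\end{align*}
\end{lma}

\begin{proof}
At $(p,t_0)$ we have $\p_1g^{r\bar s}=\p_{\bar1}g^{r\bar s}=0$ and $\p_1\p_{\bar1}g^{r\bar s}=-\p_1\p_{\bar1}g_{s\bar r}=R_{1\bar1s\bar r}$. So for every smooth function $w$, at this point,
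\[
\Box(w_{1\bar1})=(\Box w)_{1\bar1}+\sum_{r,s}R_{1\bar1s\bar r}\,w_{r\bar s}.
\]
By Lemma \ref{heat}, the choice $w=-\log\det g$ gives the first formula. For $w=|X|^2$, \eqref{hess} gives $w_{r\bar s}=-R_{r\bar sx\bar x}$ at $(p,t_0)$. Since $\nabla X$ vanishes there,
\[
(|\nabla X|^2)_{1\bar1}
=\sum_{r,s}\big(|\p_1(\nabla_rX^s)|^2+|\p_{\bar1}(\nabla_rX^s)|^2\big)
=\sum_{r,s}|R_{r\bar1x\bar s}|^2 .
\]
With Lemma \ref{heat}, this gives the second formula.
\end{proof}

\section{Preservation of a linear curvature condition}

By compactness of $M\times[0,T_0]$, there are constants $K_0,\Theta>0$ such that $|R_{u\bar vx\bar y}|\le K_0$ for all unit vectors and $|T|\le\Theta$. Fix $a_0\in[0,1]$ and set
\[
K=18n^3(2n+1)^2K_0,\qquad \tau=\min\{T_0,K^{-1}\},\qquad a(t)=a_0+Kt .
\]
Thus $0\le a\le2$ on $[0,\tau]$. On $M\times[0,\tau]$ define
\begin{equation}\label{lambda}
\lambda(p,t)=\max_{|u|=|x|=1}\frac{R_{u\bar ux\bar x}+aR_{u\bar u}}{1+na},
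\end{equation}
where $u,x\in T_p^{1,0}M$ and everything is computed with $g(t)$. This function is continuous and $|\lambda|\le K_0$. Summing over $x$ in a unitary basis gives
\begin{equation}\label{trace}
\Ric\le n\lambda g .
\end{equation}
If $g_0$ is Griffiths non-positive, then $\Ric(g_0)\le0$ and so $\lambda(\cdot,0)\le0$. Theorem \ref{main} therefore follows from \eqref{trace} and the next proposition.

\begin{prop}\label{preserve}
If $\lambda(\cdot,0)\le0$, then $\lambda\le0$ on $M\times[0,\tau]$.
\end{prop}

We will deduce it from the following lemma, which assumes no sign of the curvature. Here $|\p\psi|^2=g^{r\bar s}\p_r\psi\,\p_{\bar s}\psi$.

\begin{lma}\label{touch}
Let $\psi$ be a smooth real function on $M\times[0,\tau]$ such that
\begin{equation}\label{super}
\Box\psi>(K+\Theta^2)|\psi|+2\Theta|\p\psi| .
\end{equation}
If $\lambda<\psi$ at $t=0$, then $\lambda<\psi$ on $M\times[0,\tau]$.
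\end{lma}

The proof uses a fact from linear algebra: a one-sided bound of the form \eqref{linear} already controls every component of the curvature.

\begin{lma}\label{algebra}
At a point of $M\times[0,\tau]$, let $\mu\ge\lambda$ be a real number and put
\[
H_{i\bar jk\bar l}=R_{i\bar jk\bar l}-\mu g_{i\bar j}g_{k\bar l},\qquad \gamma=n\mu g-\Ric\ge0 .
\]
Then for all vectors $u,v$ and all unit vectors $x,y$,
\[
|H_{u\bar vx\bar x}|\le(1+na)\sqrt{\gamma_{u\bar u}\gamma_{v\bar v}},\qquad
|H_{u\bar vx\bar y}|\le2(1+na)\sqrt{\gamma_{u\bar u}\gamma_{v\bar v}}.
\]
\end{lma}

\begin{proof}
Complete $x$ to a unitary basis $e_1,\dots,e_n$. The $n$ numbers $a\gamma_{u\bar u}-H_{u\bar ue_k\bar e_k}$ are non-negative by \eqref{lambda}, and their sum is $(1+na)\gamma_{u\bar u}$. So each of them lies in $[0,(1+na)\gamma_{u\bar u}]$, as does $a\gamma_{u\bar u}$. Hence $|H_{u\bar ux\bar x}|\le(1+na)\gamma_{u\bar u}$. In other words, the Hermitian forms $P^\pm_{u\bar v}=(1+na)\gamma_{u\bar v}\pm H_{u\bar vx\bar x}$ are non-negative. Using the Cauchy--Schwarz inequality twice,
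\[
2|H_{u\bar vx\bar x}|\le\sqrt{P^+_{u\bar u}P^+_{v\bar v}}+\sqrt{P^-_{u\bar u}P^-_{v\bar v}}
\le2(1+na)\sqrt{\gamma_{u\bar u}\gamma_{v\bar v}}.
\]
The second estimate follows from the first by polarization:
\[
4H_{u\bar vx\bar y}=\sum_{\zeta^4=1}\zeta\,H(u,\bar v,x+\zeta y,\overline{x+\zeta y}),\qquad
\sum_{\zeta^4=1}|x+\zeta y|^2=8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{touch}]
If the conclusion fails, there are $t_0\in(0,\tau]$ and $p\in M$ such that $\lambda\le\psi$ on $M\times[0,t_0]$, with equality at $(p,t_0)$. Let $u,x$ attain the maximum in \eqref{lambda} at $(p,t_0)$. Choose coordinates and $X$ by Lemma \ref{adapted} for $g(t_0)$, and consider near $p$ the function
\[
f=(|X|^2)_{1\bar1}+\beta|X|^2,\qquad \beta=(1+na)\psi g_{1\bar1}-aR_{1\bar1}.
\]
For $t\le t_0$, \eqref{hess} and $\lambda\le\psi$ give $f\ge-R_{1\bar1X\bar X}+\beta|X|^2\ge0$. Both inequalities are equalities at $(p,t_0)$, so $\Box f\le0$ there. All that follows is evaluated at $(p,t_0)$.

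Since $\nabla X=0$, the function $|X|^2$ has value $1$ and vanishing spatial gradient, and $\Box|X|^2=0$. Thus $\Box(\beta|X|^2)=\Box\beta$. By Lemma \ref{second} and $a'=K$,
\begin{equation}\label{boxf}
0\ge\Box f=(1+na)\,\Box(\psi g_{1\bar1})+K\sigma-E,
\end{equation}
where $\sigma=n\psi-R_{1\bar1}$ and
\[
E=\sum_{r,s}\Big(R_{1\bar1s\bar r}\,(R_{r\bar sx\bar x}+aR_{r\bar s})+|R_{r\bar1x\bar s}|^2\Big).
\]

Apply Lemma \ref{algebra} with $\mu=\psi=\lambda$. Then $\gamma_{1\bar1}=\sigma\ge0$, $|\psi|\le K_0$ and $\gamma_{r\bar r}\le2nK_0$ for each $r$. As $a\le2$, we obtain
\begin{align*}
|R_{1\bar1s\bar r}|&\le2(2n+1)\sigma+|\psi|,\\
|R_{r\bar1x\bar s}|^2&\le16n(2n+1)^2K_0\sigma+2K_0|\psi|.
\end{align*}
Also $|R_{r\bar sx\bar x}+aR_{r\bar s}|\le(2n+1)K_0$. Summing the $n^2$ terms gives $E\le K(\sigma+|\psi|)$ by the choice of $K$. So $\sigma$ cancels in \eqref{boxf}, and
\begin{equation}\label{upper}
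\Box(\psi g_{1\bar1})\le K|\psi| .
\end{equation}

Finally, $g_{1\bar1}=|U|^2$ for the holomorphic field $U=\p_1$. Since $\Gamma_{1r}^k=0$, we have $\nabla_rU^k=T_{r1}^k$, and so $|\p g_{1\bar1}|\le|\nabla U|\le\Theta$. The product rule and Lemma \ref{heat} give
\[
\Box(\psi g_{1\bar1})\ge\Box\psi-\Theta^2|\psi|-2\Theta|\p\psi| .
\]
Together with \eqref{upper}, this contradicts \eqref{super}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{preserve}]
Apply Lemma \ref{touch} to $\psi=\e e^{Bt}$, where $B>K+\Theta^2$ and $\e>0$, and let $\e\to0$.
\end{proof}

\begin{rem}
The sharper statement \cite[Proposition 4.2]{Lee}, namely \eqref{quadratic}, also follows. In the setting of Theorem \ref{main}, take $a_0=0$ and use Lemma \ref{algebra} with $\mu=0$. For $|x|=1$ and $t\le\tau$,
\[
|R_{u\bar vx\bar x}|^2\le(1+nKt)^2R_{u\bar u}R_{v\bar v}\le\big(1+n(n+2)Kt\big)R_{u\bar u}R_{v\bar v}.
\]
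\end{rem}

\section{The strong maximum principle}

Strict negativity requires only a different $\psi$ in Lemma \ref{touch}. We use the comparison function of \cite[Section 5]{Lee}, where the method is credited to Cao.

\begin{thm}\label{strong}
In the setting of Theorem \ref{main}, suppose that $\Ric(g_0)$ is negative definite at some $q\in M$. Then $\Ric(g(t))<0$ on $M$ for all $t\in(0,\tau]$, with $\tau$ as in Section 4.
\end{thm}

\begin{proof}
Take $a_0=1$. Then $\lambda(\cdot,0)\le0$ and $\lambda(q,0)<0$, so there is a smooth function $\phi_0\ge0$ with $\phi_0(q)>0$ and $\lambda(\cdot,0)\le-\phi_0^2$. Let $\phi$ solve the linear equation $\Box\phi=0$ on $M\times[0,\tau]$ with $\phi(\cdot,0)=\phi_0$. Since $M$ is connected, the classical strong maximum principle gives $\phi>0$ for $t>0$.

Fix $B>K+3\Theta^2$. For $\e>0$ put
\[
\psi=\e e^{Bt}-e^{-Bt}\phi^2,\qquad m=\e e^{Bt}+e^{-Bt}\phi^2 .
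\]
Then $m>0$, $|\psi|\le m$ and $\Box\psi=Bm+2e^{-Bt}|\p\phi|^2$. Moreover,
\[
2\Theta|\p\psi|=4\Theta e^{-Bt}\phi|\p\phi|\le2\Theta^2m+2e^{-Bt}|\p\phi|^2 .
\]
Hence \eqref{super} holds, and Lemma \ref{touch} gives $\lambda<\psi$. Letting $\e\to0$ and using \eqref{trace}, we get $\Ric(g(t))\le-ne^{-Bt}\phi^2g(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ample}]
By \cite{ST}, equation \eqref{flow} has a smooth short-time solution for every Hermitian metric $g_0$ on a compact complex manifold. By Theorem \ref{strong}, the metric on $K_M$ induced by $g(\tau)$ has positive curvature $-\Ric(g(\tau))$. So $K_M$ is ample by Kodaira's embedding theorem. By Aubin \cite{A} and Yau \cite{Y}, a compact complex manifold with ample canonical bundle has a K\"ahler metric with $\Ric(g)=-g$.
\end{proof}

\end{document}
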